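\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}

\newtheorem{lemm}{Lemma}[section]
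\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\title{Antisymplectic involutions and self-dual vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polarization of square~2 on a hyper-K\"ahler manifold of $\mathrm{K3}^{[n]}$-type determines an antisymplectic involution. Flapan, Macr\`i, O'Grady and Sacc\`a proved that, in divisibility~2, one of its two fixed components is a Fano manifold of index~3. We give a short proof: we realize the involution on a smooth moduli space of vector bundles on a double plane, and compute the canonical bundle of the fixed locus by Riemann--Roch. The same computation shows that the remaining component has ample canonical bundle in every dimension and in both divisibilities, as those authors conjectured.
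\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several locally complete families of polarized hyper-K\"ahler (HK) manifolds are built out of Fano manifolds. In~\cite{FMOS1,FMOS2}, Flapan, Macr\`i, O'Grady and Sacc\`a found a construction going the other way. It produces Fano manifolds in every dimension divisible by~4, as fixed components of involutions of HK manifolds. The model is the following.

\begin{exam}
A smooth cubic fourfold containing no plane embeds in the HK eightfold constructed from its twisted cubics in~\cite{LLSvS}. The eightfold carries an antisymplectic involution, and the cubic, which has index~3, is one of the two fixed components; see~\cite[Section~1.1]{FMOS1}. The next Fano manifold in the series has dimension~8 and is studied in~\cite{Zul}.
\end{exam}

The purpose of this paper is to give a short proof that these components are Fano of index~3. In this proof the number $3$ has a simple origin: the ramification curve of a K3 double plane $(S,h)$ has class $3h$.

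\subsection{The involution and its fixed components}\label{subsec:setting}

Let $X$ be a complex HK manifold of $\mathrm{K3}^{[n]}$-type, $n\ge2$, with Beauville--Bogomolov--Fujiki form $q_X$. Let $L$ be an ample line bundle whose class $\lambda$ satisfies $q_X(\lambda)=2$. The divisibility $\dv(\lambda)$ is the positive generator of $q_X(\lambda,H^2(X,\ZZ))$. It equals $1$ or $2$, and in the second case $4\mid n$. There is a unique involution $\tau_\lambda$ of $X$ acting on $H^2(X)$ by $x\mapsto -x+q_X(\lambda,x)\lambda$. Its fixed locus is smooth and Lagrangian, hence of dimension~$n$.

The line bundle $L$ has exactly two linearizations for the action of $\mu_2=\la\tau_\lambda\ra$, and they differ by a sign. Given one of them, write $\Fix(\tau_\lambda)_\pm$ for the set of fixed points at which $\tau_\lambda$ acts on the fiber of $L$ by $\pm1$. We use two published facts, which are also the starting point of~\cite{FMOS2}.
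\begin{enumerate}[(A)]
\item\label{factA} For given $n$ and $\dv(\lambda)$, the pairs $(X,\lambda)$ form a single deformation class (\cite[Proposition~3.2]{Apo}; see~\cite[Section~1.3]{FMOS1}).
\item\label{factB} If $\dv(\lambda)=2$, both $\Fix(\tau_\lambda)_+$ and $\Fix(\tau_\lambda)_-$ are nonempty and connected (\cite[Section~1.2]{FMOS1}: the Main Theorem and the statement following it).
\end{enumerate}
As in~\cite{FMOS2}, the signs in the theorems below refer to the linearization that acts trivially on $H^0(X,L)$. The existence of such a linearization serves only to name the components; the short argument for it is recalled in Remark~\ref{rem:scalar}.

\subsection{The Fano component}

Our main goal is a new proof of~\cite[Theorem~1.3]{FMOS2}.

\begin{theo}[Flapan--Macr\`i--O'Grady--Sacc\`a]\label{thm:neg}
If $\dv(\lambda)=2$, then $F_-:=\Fix(\tau_\lambda)_-$ is a Fano manifold of dimension $n$ and index $3$, and $\omega_{F_-}\cong L^{-3}|_{F_-}$.
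\end{theo}

\subsection{The components of general type}

The proof treats both signs at once, and leads to two further results.

\begin{theo}\label{thm:pos}
If $\dv(\lambda)=2$, then $F_+:=\Fix(\tau_\lambda)_+$ satisfies $\omega_{F_+}\cong L^{3}|_{F_+}$.
\end{theo}

\begin{theo}\label{thm:one}
If $\dv(\lambda)=1$, then $F:=\Fix(\tau_\lambda)$ satisfies $2c_1(\omega_F)=6\lambda|_F$ in $H^2(F,\ZZ)$.
\end{theo}

For $n=4$, Theorem~\ref{thm:pos} is the second main result of~\cite{FMOS2}. Together, the two theorems prove the conjecture made there that these components have ample canonical bundle. In divisibility~1, the finer~\cite[Conjecture~6.1]{FMOS2} predicts the coefficient $(n+1)(n+2)/(2n)$ in place of $3$. By Theorem~\ref{thm:one}, that value has to be corrected for $n\ge3$.

\subsection{Ideas of the proof and earlier work}

The proof in~\cite{FMOS2} degenerates $X$ to a singular Donaldson--Uhlenbeck--Yau space of rank~2 sheaves, and identifies the limit of $F_-$, as a scheme, with the analogous space for $\PP^2$. Most of the work goes into the singularities. It uses Bridgeland moduli spaces, formality of DG Lie algebras, normality of quiver varieties and the invariant theory of matrices.

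We find instead a \emph{smooth} member of the family on which the involution is explicit. Let $S$ be a K3 double plane with covering involution $\iota$. We take sheaves of degree~$0$ and rank greater than $n$, whose first Chern class has very negative square. Every semistable sheaf of this kind is a stable vector bundle, so $E\mapsto\iota^*E^\vee$ is a regular involution of the moduli space, and it turns out to be $\tau_\lambda$. A fixed point is a bundle with a symmetric or skew pairing $E\otimes\iota^*E\to\cO_S$. The tangent space to the fixed locus is then the skew or symmetric part, respectively, of $H^1(E\otimes\iota^*E)$. The Lefschetz formula for $\iota$ gives the canonical bundle $L^{\pm3}$, and a pencil of extensions gives a line in the skew component, which determines the index. This is Section~\ref{sec:model}. In Section~\ref{sec:lin} we check, with a theta divisor, that our signs agree with those of~\cite{FMOS2}, and Theorem~\ref{thm:neg} follows in Section~\ref{sec:neg}. Sections~\ref{sec:pos} and~\ref{sec:one} are not needed for it.

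Several ingredients come from elsewhere. Involutions of moduli spaces induced by duality appear in~\cite{OG05,FMOS1,FMP}, and duality is composed with a covering involution, for sheaves of rank~0, in~\cite{MT,ASF}. Computing canonical classes of moduli spaces by Riemann--Roch is classical~\cite[Section~8.3]{HL}. Beauville~\cite{Bea} applied the Lefschetz formula to antisymplectic involutions, on $X$ rather than on $S$. Our extensions are modeled on symplectic extensions of bundles on curves~\cite{Hit}. The idea of telling the components apart by a theta divisor is taken from~\cite[Section~3.4]{FMOS2}, and the arguments with $2$-forms and with residues in Section~\ref{sec:lin} adapt those of Mumford~\cite{Mum69,Mum71}.

\section{A smooth special fiber}\label{sec:model}

In this section we construct one pair $(X,\lambda)$ of divisibility~2 for each $n$ divisible by~4. The main results are the formula for the canonical bundle of the fixed locus (Proposition~\ref{prop:can}) and the existence of a line (Proposition~\ref{prop:line}).

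\subsection{Sheaves on K3 surfaces}\label{subsec:sheaves}

Let $(S,h)$ be a polarized K3 surface. We set $\deg G=c_1(G)\cdot h$, and \emph{(semi)stable} means torsion-free and slope (semi)stable. The Mukai vector is $v(G)=\ch(G)\sqrt{\td_S}$, and the Mukai pairing is $\la x,y\ra=-\int_S x\,y^\vee$, where $\vee$ acts on $H^{2i}$ by $(-1)^i$. A simple sheaf has $\dim\Ext^1(G,G)=v(G)^2+2$, so $v(G)^2\ge-2$. Every projection $S\times T\to T$ is denoted by $\pi$, and pull-backs along projections are omitted.

The discriminant of a sheaf of rank $\rho$ is $\Delta(G)=v(G)^2+2\rho^2$. Let $0\to G_1\to G\to G_2\to0$ be exact, with $G_i$ semistable of rank $\rho_i>0$, and put $\eta=\rho\, c_1(G_1)-\rho_1c_1(G)$. Bogomolov's inequality $\Delta(G_i)\ge0$ (\cite[Theorem~3.4.1]{HL}) and the identity
\[
\frac{\Delta(G)}{\rho}=\frac{\Delta(G_1)}{\rho_1}+\frac{\Delta(G_2)}{\rho_2}-\frac{\eta^2}{\rho\rho_1\rho_2}
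\]
give
\begin{equation}\label{eq:bog}
-\eta^2\le\tfrac14\rho^2\Delta(G).
\end{equation}
The polarization $h$ is \emph{generic} for $v(G)$ if no nonzero $\eta\in\NS(S)\cap h^\perp$ satisfies~\eqref{eq:bog}.

We recall the basic theorem on moduli spaces (\cite{Muk}, \cite[Main Theorem]{OG97}, \cite[Theorem~8.1]{Yos}; see also~\cite[Sections~4.6 and~10.2]{HL}). Let $v$ be an algebraic Mukai vector of positive rank with $v^2\ge2$, for which $h$ is generic, and suppose that $\la v,x\ra=1$ for some algebraic $x$. Then the Gieseker moduli space $M(v)$ is a nonempty projective HK manifold of $\mathrm{K3}^{[n]}$-type, with $2n=v^2+2$. It has a universal sheaf $\cE$, its tangent bundle is $\mathcal Ext^1_\pi(\cE,\cE)$, and the map
\[
\theta\colon H^*(S,\ZZ)\lra H^2(M(v),\QQ),\qquad \theta(x)=\Big[\pi_*\big(\ch(\cE)\sqrt{\td_S}\;x^\vee\big)\Big]_{H^2},
\]
restricts to a Hodge isometry $v^\perp\cong H^2(M(v),\ZZ)$ that does not depend on $\cE$. By Grothendieck--Riemann--Roch, $\theta(x)$ is the class of a line bundle for every algebraic $x$. Since $M(v)$ is simply connected, a line bundle on it is determined by its rational Chern class.

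\subsection{The moduli space}\label{subsec:moduli}

Let $4\mid n$. Fix an integer $r\ge n$ prime to $n-1$; except in Section~\ref{sec:pos}, one may take $r=n$. For a positive integer $k$, consider the even lattice $\ZZ h\oplus\ZZ e$ with
\[
h^2=2,\qquad h\cdot e=-1,\qquad e^2=\tfrac n2-2rk .
\]
The orthogonal complement of $h$ is generated by $c:=2e+h$, and the classes of degree $d$ are the $(dh+jc)/2$ with $j\equiv d\pmod 2$. We take $k$ so large that
\begin{equation}\label{eq:large}
-c^2=8rk-2n+2>r^2(2n+8r^2).
\end{equation}

Every even lattice of signature $(1,1)$ is the N\'eron--Severi lattice of a K3 surface. Let $S$ be such a surface for our lattice. After applying reflections and a sign, we may assume that $h$ is nef. No $(-2)$-class has degree $0$, so $h$ is ample. No isotropic class has degree $1$, so $|h|$ has no base points. (See~\cite[Chapters~2, 8 and~14]{Huy} for these facts.) Thus $|h|$ defines a double cover $S\to\PP^2$. The covering involution $\iota$ fixes a smooth curve $\Gamma\in|3h|$, and acts by $-1$ on $h^\perp\subset H^2(S)$.

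Define Mukai vectors
\[
w=(0,h,0),\qquad a=(r,e,-k),\qquad v=2a+w=(2r,c,-2k).
\]
They satisfy
\[
w^2=2,\quad a^2=\tfrac n2,\quad \la a,w\ra=-1,\quad v^2=2n-2,\quad \la v,w\ra=0,\quad \la v,a\ra=n-1 .
\]
By~\eqref{eq:large}, $h$ is generic for $v$ and for $a$. Since $\la v,a\ra$ is prime to $\la v,(0,0,1)\ra=-2r$, the theorem recalled above applies to $v$, and it clearly applies to $a$. We set
\[
X:=M(v),\qquad \lambda:=\theta(w)=-\pi_*\big(\ch_2(\cE)\,h\big),
\]
and let $L$ be the line bundle of class $\lambda$. Then $q_X(\lambda)=2$. Moreover $\dv(\lambda)=2$, because $\la w,x\ra=-2\la a,x\ra$ for $x\in v^\perp$.

\begin{lemm}\label{lem:stable}
Let $E$ be a semistable sheaf with $v(E)=v$.
\begin{enumerate}[{\rm(a)}]
\item\label{st1} $E$ is stable and locally free. So is every sheaf in $M(a)$.
\item\label{st2} A subsheaf of $E$ of degree $-1$ and rank less than $2r$ is stable, of rank $r$ and first Chern class~$e$.
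\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that $0\to E_1\to E\to E_2\to0$ is exact, with $E_1,E_2$ nonzero and semistable, and $d:=\deg E_1\in\{0,-1\}$. Let $E_1$ have rank $\rho_1$ and first Chern class $(dh+jc)/2$. Then $\eta=rdh+(rj-\rho_1)c$, and~\eqref{eq:bog} gives
\[
-(rj-\rho_1)^2c^2\le r^2(2n+8r^2).
\]
By~\eqref{eq:large}, $\rho_1=rj$. As $0<\rho_1<2r$ and $j\equiv d\pmod2$, we get
\begin{equation}\label{eq:sub}
\rho_1=r,\qquad d=-1,\qquad c_1(E_1)=e.
\end{equation}
A strictly semistable $E$ would give such a sequence with $d=0$, so $E$ is stable. Sheaves in $M(a)$ are stable because they have degree $-1$.

If $E^{\vee\vee}/E$ has length $l$, then $-2\le v(E^{\vee\vee})^2=2n-2-4rl$, so $l=0$. For $M(a)$ the inequality reads $-2\le\frac n2-2rl$, with the same conclusion. This proves~\ref{st1}.

For~\ref{st2}, note that subsheaves of $E$ of rank strictly between $0$ and $2r$ have degree $\le-1$, and quotients of such rank have degree $\ge1$. Hence the given subsheaf is stable, its saturation $E_1$ is stable with the same $c_1$, and $E/E_1$ is stable of degree~$1$. Now apply~\eqref{eq:sub}.
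\end{proof}

\subsection{The involution}\label{subsec:inv}

For a vector bundle $E$ on $S$ put $E^\dagger:=\iota^*E^\vee$. On Mukai vectors this operation is the reflection $x^\dagger=x-\la x,w\ra w$. In particular $v^\dagger=v$ and $a^\dagger=v-a$. By Lemma~\ref{lem:stable}, the family $\iota^*\cE^\vee$ defines a regular involution
\[
\tau\colon X\lra X,\qquad [E]\longmapsto[E^\dagger],
\]
and there is a line bundle $N$ on $X$ such that
\begin{equation}\label{eq:N}
\tau^*\cE\cong\iota^*\cE^\vee\otimes N .
\end{equation}
Put $\nu=c_1(N)$ and substitute~\eqref{eq:N} in the definition of $\theta$. Since $\vee$ acts by $-1$ on $H^6(S\times X)$, we obtain
\begin{equation}\label{eq:tautheta}
\tau^*\theta(x)=-\theta(x^\dagger)-\la v,x\ra\,\nu .
\end{equation}
For $x\in v^\perp$, this says that $\tau$ acts on $H^2(X)$ by $y\mapsto-y+q_X(\lambda,y)\lambda$.

Let $\sigma=\iota\times\tau$. We view~\eqref{eq:N} as a perfect pairing $\cE\otimes\sigma^*\cE\to N$. For sections $z,z'$ of $\cE$ on a $\sigma$-stable open set, let $b(z,z')$ be the image of $z\otimes\sigma^*z'$. Then $\sigma^*b(z',z)$ is a second perfect pairing, with values in $\tau^*N$. As the bundles in $X$ are simple, the two pairings differ by a unique isomorphism $\tau^*N\cong N$. With this identification,
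\begin{equation}\label{eq:herm}
\sigma^*b(z,z')=b(z',z).
\end{equation}
Applying~\eqref{eq:herm} twice shows that the isomorphism is a $\mu_2$-linearization of $N$.

The \emph{sign} of a fixed point $[E]$ is the scalar $\epsilon=\pm1$ by which $\tau$ acts on the fiber of $N$. It is locally constant on $\Fix(\tau)$. By~\eqref{eq:herm}, it can be read off from $E$ alone: the perfect pairing $b\colon E\otimes\iota^*E\to\cO_S$, which is unique up to a scalar, satisfies $\iota^*b(z,z')=\epsilon\,b(z',z)$.

\subsection{The canonical bundle of the fixed locus}\label{subsec:can}

Let $T$ be smooth and projective, and let $\cV$ be a vector bundle on $S\times T$. The \emph{swap} $z\otimes\iota^*z'\mapsto z'\otimes\iota^*z$ lifts $\iota$ to $\cV\otimes\iota^*\cV$. Its eigenspaces give a decomposition of perfect complexes on $T$:
\[
R\pi_*(\cV\otimes\iota^*\cV)=R^+(\cV)\oplus R^-(\cV).
\]

\begin{lemm}\label{lem:lef}
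We have $\ch R^+(\cV)-\ch R^-(\cV)=\frac32\,\pi_*\big(h\sum_i2^i\ch_i(\cV)\big)$.
\end{lemm}

\begin{proof}
Along the fixed locus $\Gamma\times T$, the eigenbundles of the swap are $\Sym^2\cV$ and $\bigwedge^2\cV$. By the Lefschetz--Riemann--Roch formula~\cite{Don}, the left-hand side is the push-forward from $\Gamma\times T$ to $T$ of
\[
\frac{\td_\Gamma}{1+\ch(N^\vee_{\Gamma/S})}\,\Big(\ch\Sym^2\cV-\ch{\textstyle\bigwedge^2}\cV\Big).
\]
The fraction equals $\frac12$, because $N^\vee_{\Gamma/S}\cong T_\Gamma$. The second factor is the sum of $\exp(2x)$ over the Chern roots $x$ of $\cV$. Finally, $[\Gamma]=3h$.
\end{proof}

\begin{prop}\label{prop:can}
If $F$ is a component of $\Fix(\tau)$ of sign $\epsilon$, then $\omega_F\cong L^{3\epsilon}|_F$.
\end{prop}

\begin{proof}
Let $[E]\in F$, and let $\phi^*$ denote the $b$-adjoint of a local endomorphism $\phi$ of $E$. If a first-order deformation of $E$ is glued by $1+t\phi_{ij}$ on an $\iota$-stable affine cover, then its image under $\dagger$ is glued by $1-t\phi_{ij}^*$. So $d\tau$ acts on $H^1(\mathcal End\,E)$ by $\phi\mapsto-\phi^*$. Identify $E\otimes\iota^*E$ with $\mathcal End\,E$ by sending $z\otimes\iota^*z'$ to $b(-,z')z$. The adjoint of this endomorphism is $\epsilon\,b(-,z)z'$. Therefore $d\tau$ is $-\epsilon$ times the swap, and $T_F$ is the $(-\epsilon)$-eigenbundle of the swap on $T_X|_F$.

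Write $R^\pm=R^\pm(\cE)$. The restriction of $(R^+\oplus R^-)\otimes N^{-1}$ to $F$ is $R\pi_*\mathcal End(\cE|_{S\times F})$, whose cohomology sheaves are $\cO_F$, $T_X|_F$ and $\cO_F$. Hence
\begin{equation}\label{eq:det}
\omega_F\cong\det(R^{-\epsilon}\otimes N^{-1})|_F .
\end{equation}
We compute this determinant on $X$. Grothendieck--Riemann--Roch, with $\iota^*v=v^\vee$, and Lemma~\ref{lem:lef}, with $c\cdot h=0$, give
\[
\ch R^++\ch R^-=(2-2n)+2\theta(v)+\cdots,\qquad \ch R^+-\ch R^-=0-6\lambda+\cdots .
\]
So $R^{-\epsilon}$ has rank $1-n$ and first Chern class $\theta(v)+3\epsilon\lambda$, and
\begin{equation}\label{eq:c1}
c_1(R^{-\epsilon}\otimes N^{-1})=3\epsilon\lambda+\kappa,\qquad\text{where }\ \kappa:=\theta(v)+(n-1)\nu .
\end{equation}
Now~\eqref{eq:tautheta} with $x=a$ reads $\kappa=\theta(a)-\tau^*\theta(a)$. Thus $\kappa$ is the class of a line bundle of the form $P\otimes\tau^*P^{-1}$, which is trivial on $F$.
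\end{proof}

\subsection{A line in the fixed locus}

\begin{prop}\label{prop:line}
There is a morphism $g\colon\PP^1\to\Fix(\tau)$, with image in the locus of sign $-1$, such that $\deg g^*L=1$ and $\deg g^*N$ is odd.
\end{prop}

\begin{proof}
Choose $[A]\in M(a)$. We have $\chi(A\otimes\iota^*A)=-\la a,a^\dagger\ra=1-\frac n2$. By Lemma~\ref{lem:lef} with $T$ a point, $\chi(R^+(A))-\chi(R^-(A))=3\deg A=-3$. Hence $\chi(R^+(A))=-1-\frac n4\le-2$, and we may choose a $2$-dimensional space $U$ of swap-invariant classes in
\[
H^1(A\otimes\iota^*A)=\Ext^1(A^\dagger,A).
\]
Let $0\to A\to E\to A^\dagger\to0$ be the extension given by a nonzero element of $U$. Then $v(E)=v$.

We claim that $E$ is semistable. Nonzero subsheaves of $A$ have degree $\le-1$. Subsheaves of $A^\dagger$ have degree $\le1$, with equality only if they have finite colength. So a subsheaf of $E$ of positive degree would split the extension away from finitely many points. The splitting would extend to $S$ by Hartogs' theorem, a contradiction. Thus $[E]\in X$ by Lemma~\ref{lem:stable}.

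Next we construct a skew pairing on $E$. Denote by $[\ ,\ ]$ the tautological pairing $A\otimes\iota^*A^\dagger\to\cO_S$. On an $\iota$-stable affine cover, represent the extension by a swap-invariant cocycle $\phi_{ij}\colon A^\dagger\to A$. Invariance means that $[\phi_{ij}y,y']=\iota^*[\phi_{ij}y',y]$. Hence the gluing maps $(x,y)\mapsto(x+\phi_{ij}y,y)$ preserve the perfect pairing
\[
b\big((x,y),(x',y')\big)=[x,y']-\iota^*[x',y]
\]
on $A\oplus A^\dagger$. This shows that $[E]$ is a fixed point of sign $-1$.

The universal extension
\[
0\lra A\boxtimes\cO(1)\lra\cE'\lra A^\dagger\boxtimes\cO\lra0
\]
on $S\times\PP(U)$ now defines $g$, and $g^*\cE\cong\cE'\otimes\cO(p)$ for some $p\in\ZZ$. Since $c\cdot h=0$, the twist does not affect $\lambda$, and $\deg g^*L=-\int\ch_2(\cE')\,h=-e\cdot h=1$. Finally, $g^*\cE$ has rank $2r$ and degree $r(1+2p)$ on each $\{s\}\times\PP^1$. As $\tau\circ g=g$, the isomorphism~\eqref{eq:N} gives $\deg g^*N=1+2p$.
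\end{proof}

\begin{coro}\label{cor:ample}
The class $\lambda$ is ample and $\tau=\tau_\lambda$. One can choose $\cE$ so that $N=L$.
\end{coro}

\begin{proof}
The $\tau$-invariant part of $H^2(X,\ZZ)$ is $\ZZ\lambda$. It contains the sum of any ample class and its pull-back, so $\lambda$ or $-\lambda$ is ample. Since $\deg g^*L=1$, it is $\lambda$, and then $\tau=\tau_\lambda$. The class $\nu$ is also invariant, so $N\cong L^{1+2p}$ by Proposition~\ref{prop:line}. Replace $\cE$ by $\cE\otimes L^{-p}$.
\end{proof}

\section{Linearization and theta divisors}\label{sec:lin}

\subsection{Statement of the result}

From now on $N=L$, with the linearization~\eqref{eq:herm}. For this linearization, $\Fix(\tau)_\pm$ is the locus of sign $\pm1$. The following result lets us compare it with the linearization used in Theorem~\ref{thm:neg}.

\begin{prop}\label{prop:inv}
The line bundle $L$ has a nonzero invariant section.
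\end{prop}

Let $C\in|h|$ be a smooth curve. It has genus~$2$, and $\iota$ restricts to its hyperelliptic involution. A line bundle $\xi\in\Pic^1(C)$, viewed as a sheaf on $S$, has Mukai vector $w$. The complex $R\pi_*(\cE\otimes\xi)$ is represented by a map between two vector bundles of the same rank on $X$, and it has first Chern class $\theta(w^\vee)=-\lambda$. The determinant of this map is thus a section
\[
\vartheta_\xi\in H^0(X,L),
\]
which vanishes at $[E]$ exactly when $H^0(E\otimes\xi)\ne0$. We show that some $\vartheta_\xi$ is nonzero, and then that its invariant part is nonzero.

\subsection{Existence of a theta divisor}

\begin{lemm}\label{lem:kernel}
Let $[E]\in X$. Every nonzero map $E\to\xi$ is surjective. Its kernel $K$ is either simple with Mukai vector $2a$, or an extension of two stable sheaves with Mukai vector $a$.
\end{lemm}

\begin{proof}
The cokernel has finite length $l$, and $v(K)=2a+(0,0,l)$. If $K$ is simple, then $-2\le v(K)^2=2n-4rl$, so $l=0$.

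Otherwise $K$ has a nonzero endomorphism that is not injective. Its kernel $K_1$ and its image $K_2$ are nonzero subsheaves of $E$ of rank less than $2r$. Their degrees are negative and add up to $-2$, so both equal $-1$. By Lemma~\ref{lem:stable}\ref{st2}, $K_i$ is stable and $v(K_i)=a+(0,0,l_i)$ for integers $l_i$ with $l_1+l_2=l\ge0$. From $-2\le v(K_i)^2=\frac n2-2rl_i$ we get $l_i\le0$. Hence $l_1=l_2=l=0$.
\end{proof}

A flat family $\cG$ of sheaves on $S$ over a smooth base $T$ determines a $2$-form $\psi(\cG)$ on $T$. At $t\in T$, it is the pull-back of Mukai's symplectic form on $\Ext^1(\cG_t,\cG_t)$ by the Kodaira--Spencer map. In particular, its rank is at most $\dim\Ext^1(\cG_t,\cG_t)$. Up to a universal constant, $\psi(\cG)$ is the component of $\ch_2(\cG)$ in $H^2(\cO_S)\otimes H^0(\Omega^2_T)$, so it is additive in short exact sequences. See~\cite{Muk} and~\cite[Sections~10.1--10.4]{HL}.

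\begin{lemm}\label{lem:theta}
There exist $C$ and $\xi$ such that $\vartheta_\xi\neq0$.
\end{lemm}

\begin{proof}
Suppose not. Since $H^0(E\otimes\xi)\cong\Hom(E^\dagger,\iota^*\xi)$, we then have $\Hom(E,\xi)\neq0$ for all $E$ and $\xi$. The sheaves $\xi$, for varying $C$, form a symplectic fourfold $J$, open in the moduli space of simple sheaves with Mukai vector $w$. By generic base change, there are a variety $T$ \'etale over $X\times J$ and a fiberwise nonzero map $\cE_T\to\Xi$ between the two universal families on $S\times T$. By Lemma~\ref{lem:kernel} this map is surjective, so its kernel $\cK$ is flat over $T$. The form
\[
\psi(\cK)=\psi(\cE_T)-\psi(\Xi)
\]
is the pull-back of a symplectic form on $X\times J$. It has rank $2n+4$ everywhere.

If some $\cK_t$ is simple, the rank at $t$ is at most $(2a)^2+2=2n+2$, a contradiction. So every $\cK_t$ is an extension of two stable sheaves with Mukai vector $a$. These extension structures form an open subscheme of a relative Quot scheme, and this subscheme surjects onto $T$. After replacing $T$ by a variety \'etale over it, $\cK$ is therefore an extension of two flat families of such sheaves. By additivity, $\psi(\cK)$ has rank at most $2(a^2+2)=n+4$, again a contradiction.
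\end{proof}

\subsection{Proof of Proposition~\ref{prop:inv}}

Fix $\xi$ with $\vartheta:=\vartheta_\xi\ne0$. By~\ref{factB} there is a point $x\in\Fix(\tau)_+$. We work over a small $\tau$-stable neighborhood $U$ of $x$, on which we trivialize $L$ by an invariant section. It suffices to show that $\vartheta=uf$ on $U$, with $u$ a unit and $f$ a $\tau$-invariant function. Indeed, $u+\tau^*u$ does not vanish at $x$, so the invariant section $\vartheta+\tau^*\vartheta=(u+\tau^*u)f$ is then nonzero.

Choose an isomorphism $\xi\otimes\iota^*\xi\cong\omega_C$. At a Weierstrass point, the swap acts on the left-hand side by $+1$, while $\iota^*$ acts on the right-hand side by $-1$. So the isomorphism takes the swap to $-\iota^*$. Combining it with $b$, we get a perfect pairing $\beta$ on $\cF:=\cE|_{C\times U}\otimes\xi$, with values in relative $1$-forms, such that $\sigma^*\beta(z,z')=-\beta(z',z)$.

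Let $D$ be an effective divisor on $C$ of large degree, disjoint from $\iota(D)$. Then $R\pi_*\cF$ is represented by the polar part map of vector bundles on $U$,
\[
d\colon W^0:=\pi_*\big(\cF(D)\big)\lra W^1:=\pi_*\big(\cF(D)|_{D\times U}\big).
\]
For sections $z,z'$ of $W^0$, the form $\beta(z,z')$ has poles only along $D+\iota(D)$. Let $B(z,z'):=\Res_D\beta(z,z')$ be the sum of its residues along $D$, a function on $U$. By the residue theorem,
\begin{equation}\label{eq:sym}
\tau^*B(z,z')=\Res_{\iota(D)}\sigma^*\beta(z,z')=-\Res_{\iota(D)}\beta(z',z)=B(z',z).
\end{equation}

Choose a subbundle $P^1\subset W^1$ whose fiber at $x$ is a complement to the image of $d(x)$. After shrinking $U$, the sheaf $P^0:=d^{-1}(P^1)$ is a subbundle of $W^0$, and $d$ induces an isomorphism $W^0/P^0\cong W^1/P^1$. So $\vartheta$ is, up to a unit, the determinant of $d\colon P^0\to P^1$. The fibers of $P^0$ and $P^1$ at $x$ are identified with $H^0(\cF_x)$ and $H^1(\cF_x)$.

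Since $\sigma^*z'$ is regular along $D$, the function $B(z,z')$ depends on $z$ only through $dz$. On $P^0$ we can thus write $B(z,z')=\overline B(dz,z')$ for a pairing $\overline B\colon P^1\otimes\tau^*P^0\to\cO_U$. At $x$, this is the Serre duality pairing between $H^1(\cF_x)$ and $H^0(\iota^*\cF_x)=H^0(\cF_x^\vee\otimes\omega_C)$. So $\overline B$ is perfect near $x$. Consequently, if $(z_i)$ is a frame of $P^0$, then $\vartheta$ is a unit times $f:=\det\big(B(z_i,z_j)\big)$. By~\eqref{eq:sym}, $\tau^*$ transposes this matrix, and so $\tau^*f=f$.\qed

\section{Proof of the theorem on the negative component}\label{sec:neg}

\begin{prop}\label{prop:all}
Let $(X,\lambda)$ be any pair as in Section~\ref{subsec:setting} with $\dv(\lambda)=2$. Then $L$ has a linearization with the following properties, where $F_\pm=\Fix(\tau_\lambda)_\pm$:
\begin{enumerate}[{\rm(a)}]
\item\label{all1} $H^0(X,L)^{\mu_2}\ne0$;
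\item\label{all2} $c_1(\omega_{F_\pm})=\pm3\lambda|_{F_\pm}$ in $H^2(F_\pm,\ZZ)$;
\item\label{all3} $\lambda$ has degree $1$ on some class in $H_2(F_-,\ZZ)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $X=M(v)$, these are Propositions~\ref{prop:inv}, \ref{prop:can} and~\ref{prop:line}. In a family of pairs $(X,L)$ over a small polydisc, the involutions fit together, because $\tau_\lambda$ acts trivially on the Kuranishi space of $(X,\lambda)$. A linearization on one fiber extends to the family. The loci $F_\pm$ then form smooth proper families, so the topological properties~\ref{all2} and~\ref{all3} are preserved. By Kodaira vanishing, the spaces $H^0(X,L)$ form a vector bundle with a $\mu_2$-action, so~\ref{all1} is preserved too. We conclude by~\ref{factA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Take the linearization of Proposition~\ref{prop:all}. By~\ref{all1}, the opposite linearization does not act trivially on $H^0(X,L)$. So ours is the one in the statement of the theorem. The manifold $F_-$ has dimension $n$, is connected by~\ref{factB}, and is Fano by~\ref{all2}. Hence $\Pic(F_-)=H^2(F_-,\ZZ)$, and~\ref{all2} gives $\omega_{F_-}\cong L^{-3}|_{F_-}$. By~\ref{all3}, $L|_{F_-}$ is primitive, so the index is exactly~$3$.
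\end{proof}

\begin{rema}\label{rem:scalar}
For completeness, we recall why one of the two linearizations does act trivially on $H^0(X,L)$. The argument is that of~\cite[Section~3.3]{FMOS2}, and it relies only on~\cite{FMOS1}. In~\cite[Sections~3 and~5.3]{FMOS1}, the triple $(X,L,\tau_\lambda)$ is specialized to a normal variety birational to a family of Jacobians. Sections of the limit line bundle are identified with sections of a line bundle on that family. On a general Jacobian the involution is $-1$, and the line bundle is $\cO(2\Theta)$ for a symmetric theta divisor $\Theta$. All sections of $\cO(2\Theta)$ are even, so one of the two eigenspaces in $H^0$ vanishes on the special fiber. By semicontinuity it vanishes on nearby fibers, and then for all $(X,\lambda)$, as in the proof of Proposition~\ref{prop:all}.
\end{rema}

\section{Proof of the theorem on the positive component}\label{sec:pos}

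By Proposition~\ref{prop:all}, the line bundle $\omega_{F_+}\otimes L^{-3}$ always lies in $\Pic^0(F_+)$. To prove Theorem~\ref{thm:pos} we must show that it is trivial. We do so by checking that the examples of Section~\ref{sec:model} are Zariski dense.

The pairs $(X,\lambda)$ have an irreducible quasi-projective moduli space $\cM$ of dimension~$20$. For each $m>0$, the locus where $\NS(X)\cap\lambda^\perp$ contains a primitive class of square $-m$ is a finite union $H_m$ of hypersurfaces. At a very general point of each of them, that class generates $\NS(X)\cap\lambda^\perp$. (See~\cite[Section~3]{Deb}.) Let $Z\subset\cM$ be the locus where $\omega_{F_+}\otimes L^{-3}$ is trivial, or equivalently has a nonzero section. It is Zariski closed by semicontinuity, and it contains all the pairs $(M(v),\lambda)$ by Proposition~\ref{prop:can}.

Fix $r$ and $k$. The surface $S$ has $18$ moduli, and $\theta$ identifies the transcendental lattices of $S$ and $M(v)$ as Hodge structures. So $Z$ contains a closed irreducible subvariety $Z_{r,k}$ of dimension $18$, whose very general member has transcendental lattice of discriminant $\pm(4rk-n+1)$. For fixed $r$, the $Z_{r,k}$ are therefore pairwise distinct. The vector
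\[
rv+(0,0,n-1)=(2r^2,\,rc,\,n-1-2rk)
\]
is primitive, is orthogonal to $v$ and $w$, and has square $-2r^2(n-1)$. So all the $Z_{r,k}$ lie in $H_{2r^2(n-1)}$. Some component of this hypersurface contains infinitely many of them, and is hence contained in $Z$. Letting $r$ vary, we find infinitely many distinct hypersurfaces in $Z$. Thus $Z=\cM$.\qed

\section{The case of divisibility 1}\label{sec:one}

We prove Theorem~\ref{thm:one} by changing the numerical data of Section~\ref{subsec:moduli}. Let $n\ge2$, $\rho=2n-1$ and $k\gg0$. Take a K3 double plane $(S,h)$ with $\NS(S)=\ZZ h\oplus\ZZ c$, where
\[
h\cdot c=0,\qquad c^2=2n-2-2\rho k,
\]
and let $v=(\rho,c,-k)$. Then $h$ is generic for $v$, and $v^2=2n-2$ is prime to $\rho$. So Section~\ref{subsec:sheaves} applies to $X=M(v)$. The class $\lambda=\theta(0,h,0)$ has square $2$. It has divisibility~$1$, because unimodularity of $H^2(S,\ZZ)$ provides a class $y$ with $y\cdot h=1$ and $y\cdot c=0$.

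A strictly semistable sheaf with Mukai vector $v$ would give a class $\eta=(\rho j-\rho_1)c$, with $0<\rho_1<\rho$, satisfying~\eqref{eq:bog}. This is impossible for $k\gg0$. The inequality $2n-2-2\rho l\ge-2$ forces $l=0$. So, as in Lemma~\ref{lem:stable}, $X$ consists of stable vector bundles, and Section~\ref{subsec:inv} defines $\tau$ and the signs. The class $\lambda$ is a positive multiple of the semiample class defining the Donaldson--Uhlenbeck morphism~\cite[Section~8.2]{HL}, so it is nef. Since one of $\pm\lambda$ is ample, $\lambda$ is ample and $\tau=\tau_\lambda$.

Every fixed point has sign $+1$: otherwise the fibers of $E$ along $\Gamma$, which have odd dimension, would carry a nondegenerate skew form. Formulas~\eqref{eq:det} and~\eqref{eq:c1} hold with the same proof, and give $c_1(\omega_F)=(3\lambda+\kappa)|_F$. By~\eqref{eq:tautheta} with $x=v$, we have $\tau^*\kappa=-\kappa$, so $2\kappa|_F=0$. This proves Theorem~\ref{thm:one} for $M(v)$. The statement is invariant under deformation, so the general case follows from~\ref{factA}.\qed

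\end{document}
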